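# Homoclinic chaos in the relativistic harmonic oscillator for every anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional harmonic oscillator is integrable in Newtonian mechanics. Its anisotropic relativistic version is chaotic in numerical experiments and has no additional rational first integral, but to our knowledge its chaotic character has not been proved. We prove it for every anisotropy. The oscillation along the stiffer axis is unstable above a threshold energy, which we bound explicitly. It has transverse homoclinic orbits at all energies above the threshold, apart from a bounded set that can accumulate only at the threshold. In particular, every sufficiently high energy level carries a horseshoe, has positive topological entropy and admits no non-constant real-analytic integral. The threshold tends to the rest energy in the isotropic limit, so chaos occurs at arbitrarily low speeds. The proof shows that the branch points of the relativistic kinetic energy prevent the separatrices from coinciding.

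## 1. Introduction

The harmonic oscillator is the natural first test of how special relativity changes classical dynamics. In units where the rest mass and the speed of light equal 1, its planar Hamiltonian is

$$H=\sqrt{1+p_x^2+p_y^2}+\tfrac12k_xx^2+\tfrac12k_yy^2. \tag{1}$$

The one-dimensional version has been realized with cold atoms [1], and it shows chaos when driven [2]. For $k_x=k_y$, angular momentum is conserved and (1) is integrable.

Vieira and Michtchenko [3] found numerically that (1) has a chaotic layer around the $y$-axis oscillation when that orbit is unstable. They suggested that the system is non-integrable whenever it is anisotropic.

The strongest theorem we know in this direction is due to Przybylska, Szumiński and Maciejewski [4, Theorem 3]. It implies that, for $k_x\ne k_y$, there is no additional integral rational in the coordinates, the momenta and $\sqrt{1+p^2}$. This neither excludes real-analytic integrals nor produces chaotic orbits, and the evidence for chaos in [4] is again numerical. Proofs of relativistic chaos exist for other systems, such as the two-centre problem [5]. In momentum space, (1) is a galactic model with a softened conical potential. Models of this kind have been studied numerically and through approximate maps [6, 7].

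Our goal is the following result. Relabelling the axes if necessary, we take $\kappa=k_x/k_y\in(0,1)$.

**Theorem.** *For every $\kappa\in(0,1)$ there is $E_*>1$ such that the $y$-axis orbit of energy $E$ is hyperbolic exactly when $E>E_*$. It has a transverse homoclinic orbit in its energy level for every $E>E_*$ outside a set $Z$, which is either finite or a sequence decreasing to $E_*$.*

*For all these energies, and hence for all sufficiently large $E$, the flow on $\{H=E\}$ has a horseshoe and positive topological entropy, and every real-analytic first integral on that level is constant. Moreover,*

$$E_*\le\cosh^2(1+1/\kappa),\qquad\text{and}\qquad E_*+\sqrt{E_*}\le\frac{2}{2\kappa-1}\quad\text{if }\kappa>\tfrac12. \tag{2}$$

The anisotropy need not be small, and no numerical computation is used. The idea of excluding coincident separatrices by complex analysis goes back to Ushiki [8], whose theorem concerns entire maps. Ziglin [9] related splitting to branching in near-integrable systems. Neither setting covers (1), so we compute the branching of the unstable manifold directly.

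Section 2 constructs a homoclinic orbit at every $E>E_*$. Section 3 shows that the separatrices do not coincide at high energies. Section 4 completes the proof, and Section 5 discusses its consequences and limits.

## 2. Homoclinic orbits of the axial oscillation

We show here that the unstable manifold of the axial orbit always crosses a symmetry line. Put $m=1/E$ and $(p_x,p_y)=E(u,v)$, and measure time in units of $\sqrt{E/k_y}$. Eliminating $x$ and $y$ gives

$$u''=-\kappa wu,\qquad v''=-wv,\qquad \frac{u'^2}{2\kappa}+\frac{v'^2}{2}+\gamma=1, \tag{3}$$

where $\gamma=1/w=\sqrt{m^2+u^2+v^2}$.

An *arch* is a piece of trajectory with $v>0$ between consecutive zeros of $v$. It lasts at most $\pi$, because $w\ge1$. The function $v$ is strictly concave on it, and we write $(U,P)$ for the value of $(u,u')$ at the *apex*, where $v$ is largest.

An arch is determined by its initial value $(b,\beta)=(u,u')$. Let $f(b,\beta)$ be the final value of $-(u,u')$. Then $f$ is an analytic area-preserving diffeomorphism of an open disc, and $f^2$ is the Poincaré map of the section $v=0$, $v'>0$. The origin represents the $y$-axis orbit.

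The reflection $R(b,\beta)=(b,-\beta)$ satisfies $RfR=f^{-1}$. In the coordinates $(U,P)$, the involution $Rf$ is the reflection $U\mapsto-U$. By symmetry about the apex,

$$U=0\ \Rightarrow\ f(b,\beta)=(b,-\beta),\qquad P=0\ \Rightarrow\ f(b,\beta)=(-b,\beta). \tag{4}$$

The instability of the axial orbit is familiar in galactic dynamics [6]. We need it in the following form.

**Lemma 1.** *There is $E_*>1$, satisfying (2), such that the origin is hyperbolic for $f$ exactly when $E>E_*$. Its eigenvalues are then positive.*

*Proof.* Let the axial arch occupy $[-T,T]$. Let $\eta_1,\eta_2$ solve $\eta''+\kappa w\eta=0$ with data $(1,0)$ and $(0,1)$ at $t=0$. By Sturm comparison with $v$, both are positive on $(0,T]$, so their derivatives decrease. Since

$$\operatorname{tr}Df(0)=2-4\eta_1\eta_2'(T)=-2-4\eta_1'\eta_2(T)>-2,$$

hyperbolicity means that $\eta_2'$ vanishes in $(0,T)$. This fails near $E=1$, where $\eta_2'(T)\to\cos(\pi\sqrt\kappa/2)$.

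Put $\tau=\log(v(0)/v)$ and $S=\eta_2|v'|/(\eta_2'v)$. Hyperbolicity means that $S$ blows up at a finite $\tau$. We have $S=O(\tau)$ near $0$ and

$$\frac{dS}{d\tau}=1+S+S(1+\kappa S)\frac{1+1/\gamma}{2(e^{2\tau}-1)},\qquad\gamma^2=m^2+(1-m^2)e^{-2\tau}.$$

The right side increases with $E$. The difference of two solutions therefore obeys a linear equation with a positive source. Its homogeneous solutions are of order $\tau^{1/2}$ at $0$, while the difference is $O(\tau)$. Hence $S$ increases with $E$, and hyperbolicity persists as $E$ grows.

By Rayleigh's principle, hyperbolicity holds if $\int_0^T\eta'^2<\kappa\int_0^Tw\eta^2$ for some $\eta$ with $\eta(0)=0$. Write $|v'|=\sqrt{2-2m}\,\sin\phi$, $g=1+(E-1)\cos^2\phi$ and $W=\sqrt{2/(g+1)}$. For $\eta=\sin\phi$, the Rayleigh quotient is

$$\int_0^{\pi/2}\frac{g+1}{2g}\cos^2\phi\;W\,d\phi\Big/\int_0^{\pi/2}\sin^2\phi\;W\,d\phi.$$

The functions $W$ and $\sin^2\phi$ increase, and the factor multiplying $W$ in the numerator decreases. Chebyshev's integral inequality bounds the quotient by $\frac12+1/(E+\sqrt E)$.

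Also, $W\ge g^{-1/2}$. So the numerator is at most $(E-1)^{-1/2}$, and the denominator is at least

$$\int_0^1\frac{(1-z)\,dz}{\sqrt{1+(E-1)z^2}}\ge\frac{\operatorname{arcosh}\sqrt E-1}{\sqrt{E-1}}.$$

These two estimates give (2). ∎

The global dynamics is controlled by comparing the two halves of an arch. Let $J=u'v-uv'$.

**Lemma 2.** *If $UP>0$, then $|u|$ and $|J|$ are strictly larger at the end of the arch than at its start. They are strictly smaller if $UP<0$, and unchanged if $UP=0$.*

*Proof.* By (4) and symmetry, we may take $U,P>0$. Put the apex at $t=0$, and label the trajectories $(u,v)(t)$ and $(u,v)(-t)$, $t\ge0$, by 1 and 2. Use $-v$ as the independent variable on both, denoting its derivative by a dot. With $c=|v'|$,

$$(c^2/2)^{\boldsymbol\cdot}=wv,\qquad \dot J=(1-\kappa)\frac{wuv}{c},\qquad (u/v)^{\boldsymbol\cdot}=\frac{J}{cv^2}.$$

At the apex $J_1=-J_2>0$, and just below it $u_1>|u_2|$. While this inequality holds, $w_1<w_2$ and $w_1u_1>w_2|u_2|$. Integrating the three equations in turn gives $c_1<c_2$, then $J_1>|J_2|$, then $u_1/v>|u_2|/v$. So the inequality cannot fail at any $v>0$. At $v=0$ we have $J=uc$, and the claim follows. ∎

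Suppose $|J|\ge J_0>0$ at both ends of an arch. Then $|u|$ and $|v'|$ are bounded below there. Since $|u'|\le\sqrt2$, $|v''|\le1$ and $v$ is concave, the arch stays a definite distance from $u=v=0$. Thus:

> **(∗)** Along such arches, $f$ and $f^{-1}$ extend holomorphically to complex neighbourhoods whose size and bounds are uniform in $m\ge0$. They depend continuously on $m$, including at $m=0$.

**Lemma 3.** *Let $0\le m<1$. Suppose that a forward orbit $(b_n,\beta_n)$ has all $b_n>0$, has $UP\ge0$ on every arch, and has either all $\beta_n\le0$ or all $\beta_n\ge0$. Then it is a fixed point with $\beta=0$.*

*Proof.* By Lemma 2, $b_n$ and $|J_n|$ do not decrease, so (∗) applies. On the $\omega$-limit set, $b$ equals a constant $b_\infty>0$, and so $UP=0$. By (4), $U=0$ there and $f$ reverses $\beta$. The sign condition then forces $\beta=0$.

Thus the orbit converges to the fixed point $(b_\infty,0)$ within a closed quadrant centred there. If the orbit is not constant, its limiting directions generate a $Df$-invariant convex cone in that quadrant. Then $Df$ has a positive eigenvalue, so $\operatorname{tr}Df\ge2$. We show that in fact $\operatorname{tr}Df<2$.

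Let the arch of the fixed point occupy $[-T,T]$, so that $u(0)=u'(T)=v'(0)=v(T)=0$. By Sturm comparison, $u\ne0$ on $(0,T]$. For a variation $\xi=(\xi_u,\xi_v)$ of $(u,v)$, the second variation of the action is

$$Q(\xi)=\int_0^T\Big[\frac{\xi_u'^2}{\kappa}-w\xi_u^2+\xi_v'^2-w\xi_v^2+w^3(u\xi_u+v\xi_v)^2\Big]dt.$$

It is positive for nonzero $\xi$ under either of the following conditions.

**(a)** $\xi_u(0)=\xi_v(T)=0$. By Picone's identity, the first four terms integrate to $\int[\kappa^{-1}u^2(\xi_u/u)'^2+v^2(\xi_v/v)'^2]$. This vanishes only for $\xi=(c_1u,c_2v)$, and the last term is then positive.

**(b)** $\xi_u(T)=\xi_v(0)=\xi_v(T)=0$. Apply the same identity with the weight $v$ to both components, and use $1/\kappa>1$.

The curve $X=(u/\sqrt\kappa,v)$ obeys $X''=-\nabla\gamma$. Let $\nu>0$ be its speed, $\mathbf n$ its unit normal, and $\omega$ the angular velocity of its tangent. Write its variation as $\theta X'+h\mathbf n$. Integration by parts gives

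$$Q=\int_0^T\big[h'^2-\Theta h^2+(\nu\theta'-2\omega h)^2\big]dt+\big[\nu\nu'\theta^2+2\omega\nu\theta h\big]_0^T,$$

where $\Theta=\gamma_{\mathbf{nn}}+3\omega^2$. Since $\nu'(0)=\nu'(T)=0$, the boundary term vanishes in both cases.

Variations at fixed energy satisfy Hill's equation $h''+\Theta h=0$ [10], and $Df$ is conjugate to its monodromy over $[-T,T]$. If $h_1,h_2$ are its solutions with data $(1,0)$ and $(0,1)$ at $0$, then

$$\operatorname{tr}Df=2+4h_1'(T)h_2(T).$$

Given $h$, solve $\nu\theta'=2\omega h$ with $\theta(T)=0$. If $h(0)=h(T)=0$, then (b) applies. So the Dirichlet form $\int(h'^2-\Theta h^2)$ is positive, and $h_2(T)>0$.

For free boundary values, (a) applies under the single linear condition $\theta(0)=0$. So the second Neumann eigenvalue of $-d^2/dt^2-\Theta$ is positive. The first is negative, because $\gamma$ is convex and $\omega\not\equiv0$. Sturm theory gives $h_1'(T)<0$, and hence $\operatorname{tr}Df<2$. ∎

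Let $E>E_*$. Since $R$ exchanges the two eigendirections at the origin, neither is a coordinate axis. Let $\Gamma(s)$, $s\in\mathbb R$, be the unstable branch that starts into $b>0$, parametrized analytically with $f\Gamma(s)=\Gamma(s+1)$. Then $R\Gamma$ is a stable branch.

**Proposition 4.** *There is $s_*$ such that, for $s\le s_*$, we have $b>0$ and $UP\ge0$, and $\beta$ does not change sign. At $s_*$, either $\beta$ or $U$ changes sign.*

*Proof.* For very negative $s$, $\beta\ne0$ and $b(s+1)>b(s)>0$, so $UP>0$. Let $(-\infty,s_*)$ be the maximal interval on which $\beta$ and $UP$ keep these signs, zeros being allowed. By Lemma 2, $b$ has no zero up to $s_*+1$, so it is positive there. Lemma 3 shows that $s_*<\infty$. By analyticity, $\beta$ or $UP$ changes sign at $s_*$. Finally, $P(s_*)\ne0$ by (4). ∎

The point $\Gamma(s_*)$ is fixed by $R$ or $Rf$. It is therefore homoclinic, by the usual argument for reversible maps [11]. Define

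$$Z=\{E>E_*:\ \Gamma\text{ and }R\Gamma\text{ share an arc}\}.$$

For $E\in Z$ the two branches coincide. Indeed, the relation $R\Gamma(s)=\Gamma(\iota(s))$ continues analytically as long as $\iota$ stays finite. If $\iota$ diverged at a finite $s$, then $\Gamma(s)$ would be a fixed point, which is impossible. Thus $\iota$ is a decreasing involution of $\mathbb R$, with

$$\iota(s+1)=\iota(s)-1,\qquad \iota(s_*)\in\{s_*,s_*+1\}. \tag{5}$$

The remaining question is whether this coincidence can persist over a range of energies.

## 3. Splitting of the separatrices at high energies

We prove that $Z$ is bounded. At high energies the unstable manifold has complex branching close to the real domain, and the stable manifold cannot match it.

For complex $b$, put $\mu=m+|b|$, $\rho^2=m^2+b^2$ and $\chi=b^2/\rho^2$. Each point $b$ carries a chosen value of $\log\rho$, which we call its *sheet*. Physical points carry the real value. We call $b$ *regular* if

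$$|\rho|\ge\mu/|\log\mu|\qquad\text{and}\qquad|\operatorname{Im}\log\rho|\le|\log\mu|.$$

We call it *admissible* if these bounds hold with $|\log\mu|^{1/4}$ in place of $|\log\mu|$.

**Lemma 5.** *There are $\alpha,A>0$ and $B\in\mathbb R$, depending only on $\kappa$, with the following property. Consider admissible pairs $b,\hat b$ for which $\varepsilon=\mu(b)+\mu(\hat b)$ is small and $\mu(b),\mu(\hat b)\ge\varepsilon^{5/4}$. On these pairs there is a locally holomorphic function*

$$F(b,\hat b)=\alpha\big[\tfrac12\Lambda(b)b-\hat b+e(b,\hat b)\big],\qquad\Lambda(b)=B-A\log\rho,$$

*such that $f(b,F(b,\hat b))=(\hat b,-F(\hat b,b))$ for physical points. Uniformly in $m$,*

$$|e|\le C\varepsilon^{1/2}(|b|+|\hat b|),\qquad|\nabla e|\le C\varepsilon^{1/5}. \tag{6}$$

*Proof.* We first follow half an arch. Let $b$ be regular with $\varepsilon^2\le\mu\le2\varepsilon$. Put $a_0=\kappa/\sqrt2$ and $\beta=\sigma-a_0b\log\rho$, where $|\sigma|\le C_0\varepsilon$ and $C_0$ is a large constant. Equations (3) become

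$$\frac{du}{dv}=\frac{u'}c,\qquad\frac{du'}{dv}=-\frac{\kappa u}{\gamma c},\qquad c=\sqrt{2-2\gamma-u'^2/\kappa}. \tag{7}$$

Start with $\gamma=\rho$ at $v=0$. Integrate along the segment $[0,2\rho]$, then along the circle $|v|=2|\rho|$ through the angle $-\operatorname{Im}\log\rho$, and then along the positive real axis. On this contour $|\rho^2+v^2|\ge(|\rho|+|v|)^2/3$, and the length up to $v$ is $O(|v||\log\varepsilon|)$.

Assume provisionally that $|u|,|u'|\le\varepsilon^{0.99}$. Up to $v_1=\varepsilon^{2/3}$ we then have

$$|u-b|\le\varepsilon^{0.98}|v|,\qquad\gamma=\sqrt{\rho^2+v^2}\,\big(1+O(\varepsilon^{0.97})\big),\qquad c=\sqrt2+O(v_1).$$

The integral of $(\rho^2+v^2)^{-1/2}$ up to $v_1$ is $\log2v_1-\log\rho+O(\varepsilon^2/v_1^2)$, on the chosen sheet. Hence

$$(u,u')(v_1)=(b,\ \sigma-a_0b\log2v_1)+O(\varepsilon^{1.6}).$$

On $[v_1,\frac12]$, system (7) differs by $O(\varepsilon^{2.97}/v^3)$ from the linear system with $\gamma=v$ and $c=\sqrt{2-2v}$. This error has integral $O(\varepsilon^{1.6})$. The linear system has a fundamental matrix

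$$Y(v)=(I+O(v))\begin{pmatrix}1&0\\-a_0\log2v&1\end{pmatrix}$$

of determinant 1. Variation of constants gives $(u,u')(\frac12)=Y(\frac12)(b,\sigma)+O(\varepsilon^{3/2})$. Along the whole contour these estimates give $|u|,|u'|=O(\varepsilon|\log\varepsilon|)$, which justifies the provisional assumption.

From $v=\frac12$ to the apex, the flow is analytic in $(m^2,u,u')$. Therefore

$$(U,P)=M(b,\sigma)+O(\varepsilon^{3/2}),\qquad\det M=1,$$

where $M$ is a real matrix depending only on $\kappa$. The result is holomorphic in $(b,\sigma)$, because small deformations of the contour do not change it.

The second column of $M$ is the apex value of $(\eta,\eta')$, where $\eta''+\kappa\eta/v=0$, $v=\sqrt2\,t-t^2/2$, $\eta(0)=0$ and $\eta'(0)=1$. The identity $(\eta'v-\eta v')'=(1-\kappa)\eta$ shows that $M_{12},M_{22}>0$.

Two half arches join into an arch from $u=b$ to $u=-\hat b$ when $U=-\hat U$ and $P=\hat P$. The linear part of these equations is invertible in $(\sigma,\hat\sigma)$. By Cauchy's estimate, the remainder has derivative $O(\varepsilon^{1/2})$ for $|\sigma|,|\hat\sigma|\le C_0\varepsilon/2$. A contraction argument gives a unique solution there:

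$$\sigma=-\frac{M_{11}}{2M_{12}}(b+\hat b)-\frac{M_{21}}{2M_{22}}(b-\hat b)+O(\varepsilon^{3/2}).$$

Thus $F=\beta$ has the stated form, with $\alpha=1/(2M_{12}M_{22})$, $A=2a_0/\alpha$ and $e=O(\varepsilon^{3/2})$.

The disc of radius $\mu/|\log\mu|$ about an admissible point is regular, so Cauchy's estimate gives the second bound in (6). The first is immediate unless $|b|,|\hat b|<m/2$. In that case it follows from Schwarz's lemma, since $e(0,0)=0$ on every sheet. ∎

Fix a small $\delta>0$, depending only on $\kappa$, and take $m$ much smaller. A *chain* is a sequence $(b_j)_{j\ge0}$ with $|b_j|\le\delta$, $b_j\to0$ and $\log\rho_j\to\log m$, whose consecutive pairs satisfy the hypotheses of Lemma 5, and for which

$$b_{j-1}+b_{j+1}=\Lambda_jb_j+e(b_j,b_{j-1})+e(b_j,b_{j+1}),\qquad j\ge1. \tag{8}$$

Here $\Lambda_j=\Lambda(b_j)$. Equation (8) says that consecutive arches have matching slopes. A physical chain is therefore a backward orbit converging to the origin.

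The coefficient $\Lambda_j$ is large, of order $|\log\mu_j|$, while $\chi_j=O(|\Lambda_j|^{1/2})$. So (8) and its linearization are diagonally dominant, as near an anti-integrable limit [12]. By the implicit function theorem in the space of null sequences, a chain depends locally uniquely and holomorphically on $b_0$.

A decaying solution of a diagonally dominant three-term recurrence has non-increasing modulus. With (6), this gives, for nonzero chains,

$$\frac{b_{j-1}}{b_j}=\Lambda_j+O(|\Lambda_j|^{-1}),\qquad\frac{db_{j-1}}{db_j}=\Lambda_j-A\chi_j+O(|\Lambda_j|^{-1}). \tag{9}$$

In particular $\mu_j\le\mu_{j-1}\le2|\Lambda_j|\mu_j$, so the size condition on pairs holds with room to spare. For $|b_0|<\delta$, only a loss of admissibility can stop the continuation.

Physical points are admissible. Continuing the zero chain along $0\le b_0\le\delta$ thus represents the initial arc of $\Gamma$ as a graph,

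$$\beta=G(b_0):=-F(b_0,b_1)\le-\alpha b_0.$$

Let $\Gamma_0$ be the part with $\delta^3\le b_0\le\delta^2$. By (9), every orbit on $\Gamma$ meets $\Gamma_0$, and $f\Gamma_0$ still lies on the graph. By Lemma 2, $\Gamma_0$ lies in $s\le s_*$.

Now let $m\to0$ along a sequence, and for each $m$ take the chain $(b_j^0)$ of a point of $\Gamma_0$. Let $N$ minimize $|\log(b_j^0/m)|$, and assume that $\log(b_N^0/m)\to a\in[-\infty,\infty]$. Put

$$L=\log(1/m),\qquad D_j=\frac{d\log b_j}{d\log b_0},\qquad D=D_N^0,$$

where the superscript $0$ refers to this physical chain. The symbol $\asymp$ denotes two-sided bounds, valid for small $m$, **with constants depending only on $\kappa$ and $\delta$**.

**Lemma 6.**

1. *We have $D\asymp\log L$.*
2. *Let $z_m(t)$, $0\le t\le1$, be paths of bounded length starting at $0$ and converging uniformly to $z(t)$. Suppose $a+z(t)\notin i\pi(\mathbb Z+\frac12)$. Then, for small $m$, the chain continues along $b_0=b_0^0e^{z_m(t)/D}$. Along this path, $G'$ is bounded and varies by $o(1)$.*
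3. *Suppose also that $z$ is closed. Let $k$ be the winding number of $1+e^{2(a+z)}$ about $0$, with $k=0$ if $a$ is infinite. At the endpoint, let $\tilde G$ be the continued value and $G$ the value obtained along the straight segment. Then*

$$|\tilde G-G|\asymp|k|\,(b_N^0)^2\log L. \tag{10}$$

*Proof of 1.* By (9) and the choice of $N$,

$$b^0_{N-1}\ge mL^{1/2}/C,\qquad b^0_{N+1}\le CmL^{-1/2},\qquad\Lambda^0_{N-1}\asymp\Lambda^0_N\asymp L.$$

Geometric decay gives $\Lambda_j^0\ge j/C$ for $j\le N$, and $\sum_{j<N}(m/b_j^0)^2=o(1)$. For $q_j=D_j/D_{j-1}$, equation (9) yields $q_N=1+o(1)$ and

$$q_j=1+A/\Lambda_j+O\big(|\Lambda_j|^{-2}+|m/b_j|^2\big),\qquad j<N. \tag{11}$$

It also gives $\Lambda_j-\Lambda_{j-1}=A\log\Lambda_j$, up to an error of the same form. Hence, on the physical chain,

$$q_j\frac{\log\Lambda_{j-1}}{\log\Lambda_j}=1+O\big(\Lambda_j^{-3/2}+(m/b_j)^2\big).$$

The errors are small and summable, so $D_j^0\asymp\log\Lambda_j^0$ for $j\le N$. This proves part 1 and shows that $D_j^0\le CD$.

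*Proof of 2.* Fix $\epsilon_1>0$ smaller than half the distance from $a+z(t)$ to $i\pi(\mathbb Z+\frac12)$. Continue the chain as long as

$$\big|\log(b_j/b_j^0)-(D_j^0/D)\,z_m(t)\big|\le\epsilon_1\qquad(j\le N). \tag{12}$$

The quantities $\log(b_j/b^0_j)$, $j\le N$, are then bounded. For each fixed $j$ they are $o(1)$, since $|q_j|\le2$ and $D\to\infty$. All points remain admissible with room to spare:

- For $j<N$, $\log\rho_j=\log b_j+o(1)$. Its imaginary part is bounded, which suffices for large $j$, and it is $o(1)$ for the finitely many other $j$.
- For $j=N$, both $\mu_N/|\rho_N|$ and $\operatorname{Im}\log\rho_N$ are bounded, by the choice of $\epsilon_1$.
- For $j>N$, $b_j=o(m)$.

Formula (11) therefore remains valid, and $\Lambda_j-\Lambda_j^0$ is bounded. Thus $q_j/q_j^0=1+O(j^{-2}+|m/b_j|^2)$ for $j<N$, and $q_N/q_N^0\to1$.

For fixed $j$, we also have $q_j/q_j^0\to1$. Indeed, the linearization of (8) expresses $db_j/db_{j-1}$ as a uniformly contracting function of $db_{j+1}/db_j$. At each fixed index its coefficients vary by $o(1)$, by Cauchy's estimate.

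Dominated convergence gives $D_j/D_j^0\to1$ uniformly for $j\le N$. The left side of (12) is therefore $o(1)$, and the continuation reaches $t=1$. The assertions on $G'$ follow from the case $j=1$.

*Proof of 3.* Let $\tilde b_j$ and $b_j$ be the two final chains, and put $d_j=\tilde b_j-b_j$. Then $d_0=0$, and $d_j/b_j=o(1)$ uniformly for $j\le N$. The sheets agree except at $j=N$, where they differ by $i\pi k$. Subtracting the two versions of (8) gives

$$\big(1+O(|\Lambda_j|^{-2})\big)d_{j-1}+\big(1+O(|\Lambda_j|^{-2})\big)d_{j+1}=\bar\Lambda_jd_j+g_j.$$

This system is diagonally dominant, and for $j\le N$,

$$\bar\Lambda_j=\Lambda_j-A\chi_j+O(|\Lambda_j|^{-1}+|d_j/b_j|).$$

The source $g_j$ comes only from the change of sheet. If $k=0$, it vanishes and so does $d$. Otherwise $a$ is finite, and (6) gives

$$g_N=-i\pi Ak\,\tilde b_N+O(m^{4/3}),\qquad g_{N\pm1}=O(m^{4/3}),$$

with all other $g_j=0$. Dominance yields $\sup|d_j|=O(m/L)$. The $N$-th equation then gives $|d_N|\sim\pi A|kb_N/\Lambda_N|$.

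Since $d_0=0$, the equations with $1\le j<N$ give

$$d_{j+1}/d_j=\bar\Lambda_j\big(1+O(|\Lambda_j|^{-2})\big),$$

where we have used $g_{N-1}/d_N=o(L^{-2})$. So $|d_j/b_j|$ grows geometrically up to $N$, and $\sum_{j\le N}|d_j/b_j|=o(1)$. Comparing the product of these ratios with (9), we obtain

$$|d_1|\asymp|d_N|\left|\frac{db_{N-1}}{db_0}\right|\asymp|kb_N|\left|\frac{db_N}{db_0}\right|\asymp|k|(b_N^0)^2D.$$

The path enters these comparisons only through $o(1)$ terms. Finally, $|\tilde G-G|\asymp|d_1|$ by Lemma 5. ∎

**Proposition 7.** *The set $Z$ is bounded.*

*Proof.* Suppose that $m\to0$ with $1/m\in Z$. For any $\zeta=\Gamma(s)\in\Gamma_0$, there is an integer $n$ such that $\hat\zeta=Rf^n\zeta=\Gamma(\hat s)$ also lies in $\Gamma_0$. We first control $\Phi=Rf^n$ uniformly in $m$ and $\zeta$.

By (5), $n\ge0$. Moreover, for each $0\le i\le n$, either $s+i\le s_*+1$ or $\hat s+n-i=\iota(s+i)\le s_*$. Lemma 2 therefore gives a uniform bound $|J|\ge J_0>0$ at all the points $f^i\zeta$.

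If $n$ were unbounded as $m\to0$, the orbit of $\zeta$ or of $\hat\zeta$ would stay in $s\le s_*$ for arbitrarily many steps. By (∗), a subsequence would converge to an orbit with $m=0$ satisfying the hypotheses of Lemma 3. That orbit would start with $\beta\le-\alpha\delta^3$, a contradiction.

Thus $n$ is bounded. By (∗), $\Phi$ is holomorphic and uniformly bi-Lipschitz on a complex neighbourhood of $\zeta$ of fixed size. It maps $\Gamma$ to itself and reverses its direction. Writing $\psi(b)=\Phi_1(b,G(b))$, we have, near $\zeta$,

$$G(\psi(b))=\Phi_2(b,G(b)),\qquad-\psi'(b_0^0)\asymp1. \tag{13}$$

Fix $K>1$, and choose $\zeta$ on the orbit through the point of the graph with $b=Km$. Then $b_N^0=Km$ and $a=\log K$. Hats will denote the corresponding quantities at $\hat\zeta$. After passing to a subsequence, $\hat a$ exists and

$$-\frac{\hat D}{D}\,\frac{d\log\psi}{d\log b}(b_0^0)\longrightarrow r\in(0,\infty).$$

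Choose a loop $z(t)$ that goes from $0$ towards $z_*=-\log K+i\pi/2$, circles $z_*$ once, and returns the same way. We require it to avoid the two discrete sets on which $a+z$ or $\hat a-rz$ belongs to $i\pi(\mathbb Z+\frac12)$. We take the circle so small that it encloses no point of these sets other than $z_*$.

Continue $G$ along $b_0=b_0^0e^{z(t)/D}$. Here $k=1$, so (10) gives

$$|\tilde G-G|\asymp K^2m^2\log L\qquad\text{at }b_0^0. \tag{14}$$

The continued graph stays in the domain of $\Phi$, and $\psi'$ varies by $o(1)$. The rescaled image path therefore converges to $-rz(t)$. So Lemma 6 also applies at $\hat\zeta$, and the identity in (13) persists under continuation.

The winding number at $\hat\zeta$ satisfies $|\hat k|\le1$. It can be nonzero only if $\operatorname{Re}(\hat a-rz_*)=0$, that is, $\hat a=-r\log K<0$. In that case $\hat b^0_{\hat N}\le m$. In all cases, (10) gives

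$$|\tilde G-G|\le Cm^2\log L\qquad\text{at the end of the image path}. \tag{15}$$

By Lemma 6 for straight paths, the original graphs near $\zeta$ and $\hat\zeta$ are uniformly Lipschitz over discs of radius of order $1/\log L$. This radius is much larger than the quantity in (14). So the left sides of (14) and (15) are comparable to the distances of the two continued points from the original graphs.

The bi-Lipschitz map $\Phi$ carries one graph to the other, and one continued point to the other. Hence $K^2\le C$, where $C$ depends only on $\kappa$ and $\delta$. This is false for large $K$. ∎

## 4. Chaos in the unstable energy range

We now extend the splitting down to the threshold and deduce the theorem. Let $R'\in\{R,Rf\}$ be the reflection whose fixed curve $\Gamma$ crosses at $s_*$.

*The exceptional set is discrete.* Fix $E_0>E_*$, with its $s_*$ and $R'$. The branch $\Gamma_E(s)$ is analytic in $(E,s)$. For $E$ near $E_0$, its arc near $s_*$ is the zero set of a function $\mathcal G_E$, analytic in all variables. This arc still meets the fixed curve of $R'$ near $s_*$.

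If $E\in Z$, then $R'$ preserves a small arc about the meeting point. Conversely, invariance of such an arc implies $E\in Z$. Thus $E\in Z$ exactly when $\mathcal G_E(R'\Gamma_E(s))$ vanishes identically in $s$.

It follows that $Z$ either contains a neighbourhood of $E_0$ or does not accumulate there. Its accumulation points therefore form an open and closed subset of $(E_*,\infty)$. By Proposition 7, this subset is empty. Being bounded, $Z$ is finite or a sequence decreasing to $E_*$.

*The separatrices cross.* Let $E>E_*$ with $E\notin Z$. Choose local coordinates in which $R'(X,Y)=(X,-Y)$. Near the crossing, $\Gamma$ has one of two forms:

- a graph $Y=g(X)$, where $g$ changes sign;
- a graph $X=g(Y)$, where the odd function $g(Y)-g(-Y)$ is not identically zero.

In either case, $\Gamma$ and $R'\Gamma=R\Gamma$ cross with contact of finite order.

*There is a transverse intersection.* The passage from such a crossing to chaos is known [13], and we include a short proof. By Moser's theorem [14], there are analytic coordinates near the origin in which

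$$f(X,Y)=\big(\lambda(I)X,\ Y/\lambda(I)\big),\qquad I=XY,\qquad\lambda(0)>1.$$

Orient them so that $\Gamma$ and $R\Gamma$ start along the positive half-axes. Iterating the crossing gives an arc of $\Gamma$ crossing the positive $Y$-axis, and an arc of $R\Gamma$ crossing the positive $X$-axis.

For small $I>0$, these arcs are graphs $Y=Y(I)$ and $X=X(I)$. Both functions are positive at $0$ and analytic in a root of $I$. The $n$-th image of the first arc meets the second where

$$n\log\lambda(I)+\log I-\log X(I)-\log Y(I)=0.$$

For large $n$, this equation has a root of order $\lambda(0)^{-n}$. At that root, $I\,d/dI$ of the left side is $1+o(1)$. The root is simple, so the intersection is transverse.

By the Smale–Birkhoff theorem, a transverse homoclinic point gives a compact hyperbolic set on which an iterate of the map is conjugate to the full shift on two symbols. It also excludes non-constant real-analytic invariant functions [15, Chapter III]. The return time is bounded and the energy level is connected. So the flow has positive topological entropy, and its real-analytic integrals are constant on the level. This proves the theorem. ∎

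## 5. Discussion

The relativistic planar oscillator has a real-analytic integral independent of $H$ if and only if it is isotropic. Indeed, in the anisotropic case any such integral is constant on all high energy levels. It is then functionally dependent on $H$ everywhere, by analyticity. This confirms the suggestion of [3]. For this system, it strengthens the rational non-integrability of [4] to real-analytic non-integrability and chaos on individual energy levels.

The entropy statement extends to every dimension $n\ge2$. A positive definite quadratic potential that is not isotropic has two principal axes of different stiffness. They span an invariant copy of (1), so every sufficiently high energy level has positive topological entropy.

For the example $k_x=1$, $k_y=1.5$ of [3], inequality (2) gives $E_*\le4$. It also shows that $E_*\to1$ as $\kappa\to1$; for instance, $E_*<1.15$ when $\kappa=0.95$. The lowest chaotic energy $E\approx1.4$ seen numerically in [3] is therefore not a true lower bound. Since the speed never exceeds $\sqrt{1-E^{-2}}$, weakly anisotropic oscillators have horseshoes at arbitrarily low speeds.

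Several questions remain open. Our bound on $Z$ is not effective, and we do not know whether $Z$ is empty, so the theorem does not certify a prescribed numerical energy. We have not treated $E\le E_*$ or the quartic potentials of [3], and we make no claim about the measure of the chaotic set.

## References

[1] K. M. Fujiwara et al., Experimental realization of a relativistic harmonic oscillator, New J. Phys. 20 (2018) 063027.

[2] J.-H. Kim, H.-W. Lee, Relativistic chaos in the driven harmonic oscillator, Phys. Rev. E 51 (1995) 1579.

[3] R. S. S. Vieira, T. A. Michtchenko, Relativistic chaos in the anisotropic harmonic oscillator, Chaos Solitons Fractals 117 (2018) 276; arXiv:1810.09627.

[4] M. Przybylska, W. Szumiński, A. J. Maciejewski, Destructive relativity, Chaos 33 (2023), doi:10.1063/5.0140633; arXiv:2307.10070.

[5] S. Baranzini, G. M. Canneori, Scattering dynamics and chaotic motions in a relativistic two-centre problem, arXiv:2607.20099.

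[6] J. Miralda-Escudé, M. Schwarzschild, On the orbit structure of the logarithmic potential, Astrophys. J. 339 (1989) 752.

[7] J. Touma, S. Tremaine, A map for eccentric orbits in triaxial potentials, arXiv:astro-ph/9706046.

[8] S. Ushiki, Sur les liaisons-cols des systèmes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980) 447.

[9] S. L. Ziglin, Self-intersection of the complex separatrices and the nonexistence of the integrals in the Hamiltonian systems with one-and-half degrees of freedom, J. Appl. Math. Mech. 45 (1981) 411.

[10] A. Wintner, *The Analytical Foundations of Celestial Mechanics*, Princeton University Press, 1941.

[11] R. L. Devaney, Reversible diffeomorphisms and flows, Trans. Amer. Math. Soc. 218 (1976) 89.

[12] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199.

[13] R. C. Churchill, D. L. Rod, Pathology in dynamical systems III: Analytic Hamiltonians, J. Differential Equations 37 (1980) 23.

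[14] J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. 9 (1956) 673.

[15] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.
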